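\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[top=3.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[SQ-universality of $C(6)$-groups]{A short proof that infinitely
presented $C(6)$-groups are SQ-universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gruber's theorem that a group defined by a classical
$C(6)$-presentation with finitely many generators and infinitely many relators
is SQ-universal and contains a free subgroup of rank $2$ with the congruence
extension property. The proof adds a subdivided Cayley graph of the group to be
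embedded to the graph of relators. It relies only on van Kampen's lemma and
Euler's formula.
\end{abstract}

\maketitle

\section{Introduction}

Small cancellation groups tend to have many quotients. For those that are
hyperbolic, the usual reason is that sufficiently long and irregular relators
can be added without causing any collapse. The $C(6)$-condition leaves no room
for this. It allows flat hexagonal diagrams, and a new relator may create a
piece that spoils the condition for an old one.

Nevertheless, Gruber \cite{Gru2} proved that every infinitely presented
$C(6)$-group is SQ-universal, that is, every countable group is a subgroup of
one of its quotients. The purpose of this paper is to give a simpler proof of
this theorem.

SQ-universality of non-elementary hyperbolic groups is due to Olshanskii
\cite{Ols} and Delzant \cite{Del}. For infinitely presented $C(7)$-groups it
follows from their acylindrical hyperbolicity \cite{GS} together with
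\cite{DGO}. For $C(6)$-groups, the only earlier proof we know of is the one in
\cite[Section~2]{Gru2}. That proof selects sixteen ``halves'' of relators by a
case analysis with backtracking, and multiplies them to obtain two group
elements. It then studies a lexicographically minimal diagram with three kinds
of faces. After six structural properties of this diagram have been
established, it is rebuilt out of wheels, cones and stars, and the curvature is
estimated around each wheel.

We use the same kind of group elements, but simplify both stages. The selection
becomes a pigeonhole argument and a count of edges (Lemma~\ref{lem:select}). The
rebuilding of diagrams is replaced by a change of presentation. We attach chords
labelled by new letters to the selected relators, and we add a subdivided Cayley
graph of the group to be embedded. In the resulting labelled graph, \emph{every
new piece is a single edge with a new label} (Lemma~\ref{lem:pieces}). The graph
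therefore satisfies a weighted $C(6)$-condition. The only diagram argument that
remains is the basic one of graphical small cancellation theory, which shows
that such a graph does not collapse (Lemma~\ref{lem:embed}). Freeness, the
congruence extension property and SQ-universality then follow together.

Several ingredients are borrowed. The idea of multiplying eight half relators
whose endpoints have disjoint supports is from \cite{Gru2}, as is the use of
vertices at which the generator changes. Our letters $t_k$ are the cone-edges of
that paper, turned into generators. Graphical small cancellation goes back to
Gromov \cite{Gro} and Ollivier \cite{Oll}. Lemma~\ref{lem:embed} with all
weights equal to $1$ is \cite[Lemma~4.1]{Gru1}, and the weights are an instance
of the familiar discharging method. Embedding a group by putting a covering
graph into a graphical presentation is also a known device, see
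\cite[Section~2.5]{CG}, where it is credited to earlier work of Gruber. We do
not discuss the further results of \cite{Gru2} on free products and on
distortion.

\subsection{Statement of results}

\begin{defi}[cf.~\cite{Ols}]
A subgroup $F$ of a group $G$ has the \emph{congruence extension property}
(\emph{CEP}) if each normal subgroup $N$ of $F$ is the intersection of $F$ with
the normal closure of $N$ in $G$.
\end{defi}

\begin{thm}[Gruber; cf.~Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $G$ has a $C(6)$-presentation $\langle S\mid R\rangle$ with $S$
finite and $R$ infinite. Then $G$ is SQ-universal, and $G$ has a free subgroup
of rank $2$ with the CEP.
\end{thm}

\section{SQ-universality of classical $C(6)$-groups}

We prove Theorem~\ref{thm:intro} in the following form.

\begin{thm}\label{thm:main}
Let $G$ be as in Theorem~\ref{thm:intro}. There are elements
$g_1,g_2,\ldots\in G$ with the following property. For every group $H$ and every
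sequence $h_1,h_2,\ldots$ that generates $H$, there are a quotient $Q$ of $G$
and an embedding $H\to Q$ that sends each $h_j$ to the image of $g_j$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:intro} from Theorem~\ref{thm:main}]
Any countable group can serve as $H$, so $G$ is SQ-universal. Taking $H$ to be
free on the $h_j$ shows that $F:=\langle g_1,g_2\rangle$ is free of rank $2$.
Given a normal subgroup $N$ of $F$, take $H=F/N$ with $h_1=g_1N$, $h_2=g_2N$ and
$h_j=1$ for $j>2$. The kernel of $G\to Q$ meets $F$ exactly in $N$, and hence so
does the normal closure of $N$.
\end{proof}

\subsection{Labelled graphs and diagrams}

A \emph{labelled graph} over a set $X$ is a graph whose edges are oriented and
carry labels in $X$. Each path $p$ then has a label $\ell(p)$, which is a word
in $X^{\pm1}$. The labelling is \emph{reduced} if every path is determined by
its initial vertex and its label. In this case paths without backtracking, which
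we call \emph{reduced paths}, have freely reduced labels. A \emph{circuit} is a
cyclically reduced closed path of positive length. Automorphisms are always
required to preserve orientations and labels. For a labelled graph $\Gamma$ we
put
\[
G(\Gamma):=\langle X\mid \text{labels of closed paths in }\Gamma\rangle .
\]

\begin{defi}[Twins and pieces]
Let $\Gamma$ have a reduced labelling. Two reduced paths of positive length are
\emph{twins} if they have the same label and no automorphism of $\Gamma$ takes
one to the other. A \emph{piece of $\Gamma$} is a path that has a twin.
\end{defi}

These are the essential pieces of \cite{Gru1}. If $\ell(p)=\ell(q)$, then an
automorphism that takes one edge of $p$ to the corresponding edge of $q$ takes
$p$ to $q$. In particular, subpaths of pieces are pieces, as long as they have
positive length.

A \emph{diagram} is a finite connected labelled graph embedded in the plane. It
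has one \emph{outer} face, and its other faces are \emph{inner}. Each face
\emph{reads} the label of its boundary path. We use van Kampen's lemma in the
following form \cite[Section~V.1]{LS}.

\begin{thm}\label{thm:vk}
If the inner faces of a diagram read $w_1,\dots,w_n$, then the word read by the
outer face is freely equal to a product of $n$ conjugates of words
$w_i^{\pm1}$. Conversely, if a reduced word is freely equal to a product of $n$
conjugates of nonempty cyclically reduced words, then it is read by the outer
face of a diagram with at most $n$ inner faces, each of which reads one of these
words or its inverse.
\end{thm}

\begin{lem}\label{lem:embed}
Let $\Gamma$ have a reduced labelling. Suppose that each piece $p$ has a weight
$\omega(p)=\omega(p^{-1})\geqslant0$ such that:
\begin{itemize}
\item[(W1)] $\omega(p)+\omega(q)\leqslant2$ whenever $p$ and $q$ are twins;
\item[(W2)] whenever a circuit is written as a concatenation of pieces, their
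weights add up to at least $6$.
\end{itemize}
Then every path in $\Gamma$ whose label is trivial in $G(\Gamma)$ is closed.
\end{lem}

\begin{proof}
The \emph{area} of a word that is trivial in $G(\Gamma)$ is the least number of
conjugates of labels of closed paths whose product is freely equal to it.
Suppose that the lemma fails. Among the non-closed paths with trivial label,
choose a path $c$ whose label has least area $n$. We may take $c$ to be reduced,
so $n\geqslant1$. By Theorem~\ref{thm:vk}, there is a diagram $D$ whose outer
face reads $\ell(c)$ from some vertex $v_0$ and which has exactly $n$ inner
faces, all reading labels of circuits. Lift the boundary path of each inner face
to such a circuit, and that of the outer face to $c$. Every edge of $D$ now has
two lifts to $\Gamma$, one from each side.

\medskip
\noindent\textbf{Claim 1.} No edge has the same inner face on both sides.

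Otherwise, some inner face has boundary $f\alpha f^{-1}\beta$, where $f$ is an
edge, and deleting $f$ splits $D$ into two diagrams. One of them, $D_1$, has
outer boundary $\alpha$, say. The other, $D_2$, has the same outer boundary as
$D$ and has an inner face bounded by $\beta$. Their numbers of inner faces
satisfy $n_1+n_2=n$ and $n_2\geqslant1$. Also $n_1\geqslant1$, because
$\ell(\alpha)$ is nonempty and reduced. As $\ell(\alpha)$ has area at most
$n_1<n$, the lift of $\alpha$ is closed. So the two lifts of $f$ end at the same
vertex. They therefore coincide, and the lift of $\beta$ is closed as well. Now
$D_2$ shows that $\ell(c)$ has area at most $n_2<n$, a contradiction.

\medskip
\noindent\textbf{Claim 2.} The lifts of an edge between two distinct faces are
twins.

One of the two faces is inner. If the claim fails, move the lift of this face by
an automorphism so that the two lifts of the edge agree, and delete the edge.
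The boundary of the merged face lifts to a path in $\Gamma$. This path is closed
if both faces were inner, and it has the same endpoints as $c$ otherwise. In
both cases we obtain a non-closed path whose label has area less than $n$, a
contradiction.

\medskip
Call a vertex of $D$ a \emph{node} if it is $v_0$ or has degree different from
$2$. The $V$ nodes cut $D$ into $E$ \emph{arcs}. All faces read reduced words,
and the inner ones read cyclically reduced words, so every node other than $v_0$
has degree at least $3$. Hence $2E\geqslant3V-2$, and Euler's formula $V-E+n=1$
gives $3n\geqslant E+1$.

On the other hand, the claims show that each arc on the boundary of an inner
face lifts to a pair of twins. For every inner face, add up the weights of the
lifts, from that face, of the arcs in its boundary. The total over all inner
faces is at least $6n$ by (W2) and at most $2E$ by (W1). Thus $3n\leqslant E$, a
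contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first pick a sequence of relators with two marked vertices on each. We then
build a labelled graph out of these relators and $H$, and check that
Lemma~\ref{lem:embed} applies to it.

Recall what the $C(6)$-condition says \cite[Chapter~V]{LS}. The set $R$ consists
of nonempty cyclically reduced words and is closed under inversion and cyclic
permutation. No element of $R$ is a product of fewer than six \emph{classical
pieces}, that is, of common prefixes of two distinct elements of $R$. Let
$\Gamma_R$ be the disjoint union of labelled cycles, one for each class of
relators under inversion and cyclic permutation. There are infinitely many
cycles, and no two are isomorphic. The labelling is reduced.

\begin{lem}\label{lem:six}
No circuit in $\Gamma_R$ is a concatenation of fewer than six pieces.
\end{lem}

\begin{proof}
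Let $p$ and $q$ be twins. Going once around their cycles, from their initial
vertices and in their directions, we read relators $r$ and $r'$. These are
distinct, since no automorphism takes $p$ to $q$. By the $C(6)$-condition,
neither is a prefix of the other. So $\ell(p)$ is shorter than both and is a
classical piece. The lemma follows because the label of a circuit begins with a
relator.
\end{proof}

\begin{defi}[\cite{Gru1,Gru2}]
Let $x$ and $y$ be vertices of a cycle of $\Gamma_R$. The \emph{support}
$\supp(x)\subseteq S^{\pm1}$ consists of the labels of the two paths of length
$1$ that leave $x$. The \emph{piece distance} $d_p(x,y)\in\{0,1,\dots,\infty\}$
is the least number of pieces of $\Gamma_R$ needed to form a reduced path from
$x$ to $y$.
\end{defi}

\begin{lem}\label{lem:select}
There are distinct cycles $\gamma_1,\gamma_2,\ldots$ of $\Gamma_R$ and vertices
$x_k,y_k\in\gamma_k$ such that, for all $k\geqslant1$,
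\[
d_p(x_k,y_k)\geqslant3\qquad\text{and}\qquad
\supp(y_k)\cap\supp(x_{k+1})=\emptyset .
\]
\end{lem}

\begin{proof}
Let $s\in S$. If two paths in different cycles are labelled by positive powers
of $s$, then the shorter one is a piece. So after discarding at most $|S|$
cycles, every path labelled by a nonzero power of a generator is a piece. Since
$S$ is finite, there are infinitely many remaining cycles
$\gamma_1,\gamma_2,\ldots$ that all have the same set of supports. Choose $x_1$
arbitrarily, and suppose that $x_k$ has been chosen.

Let $c$ go once around $\gamma_k$ from $x_k$. Let $c'$ be the longest initial
subpath, and $c''$ the longest terminal subpath, of $c$ that consists of at most
two pieces. By Lemma~\ref{lem:six}, we have $c=c'qc''$, where $q$ has positive
length and is not a piece. Hence $\ell(q)$ is not a power of a generator, and
$q$ has an interior vertex $y_k$ with support $\{a,b\}$, where $b\neq a^{\pm1}$.
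The choice of $c'$ and $c''$ gives $d_p(x_k,y_k)\geqslant3$.

Now count the paths of length $1$ in $\gamma_k$ with label $a$ or $b$. Each edge
gives at most one, so there are at most as many of them as there are vertices.
Two of them start at $y_k$, so there is a vertex at which none starts. Let
$x_{k+1}$ be a vertex of $\gamma_{k+1}$ with the same support as that vertex.
\end{proof}

\noindent\textbf{The elements $g_j$ and the graph $\Gamma$.}
Choose a path $p_k$ from $x_k$ to $y_k$ in $\gamma_k$, and put
\[
g_j:=\ell(p_{8j-7})\,\ell(p_{8j-6})\cdots\ell(p_{8j})\in G\qquad(j\geqslant1).
\]
For $k\geqslant1$, introduce a \emph{new letter} $e_k$ and, if $8\nmid k$, a new
letter $t_k$. For $k=0,8,16,\ldots$, let $t_k$ stand for the empty word. Put
\[
u_k:=t_{k-1}\,e_k\,t_k^{-1},\qquad w_j:=e_{8j-7}\,e_{8j-6}\cdots e_{8j},
\]
so that $u_{8j-7}u_{8j-6}\cdots u_{8j}$ is freely equal to $w_j$.

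Given $H$ and $h_1,h_2,\ldots$, we enlarge $\Gamma_R$ to a graph $\Gamma$ in two
steps (see Figure~\ref{fig:graph}).
\begin{itemize}
\item For each $k$ and each automorphism $\sigma$ of $\gamma_k$, attach a new
path with label $u_k$ from $\sigma x_k$ to $\sigma y_k$. We call it a
\emph{chord}, and we write $\Theta_k$ for $\gamma_k$ together with its chords.
(There is only one chord unless the relator is a proper power.)
\item Add one more component $\Delta$. It has a vertex for each $h\in H$ and,
for each $h$ and $j$, a new path with label $w_j$ from $h$ to $hh_j$.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,font=\small]
\draw (0,0) ellipse (1.95 and 1);
\foreach \x in {-1.95,-.65,.65,1.95} {\fill (\x,0) circle (1.5pt);}
\draw[->,shorten >=2pt] (-1.95,0) -- node[above]{$t_{k-1}$} node[below]{$1$} (-.65,0);
\draw[->,shorten >=2pt] (-.65,0) -- node[above]{$e_k$} node[below]{$1$} (.65,0);
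\draw[->,shorten >=2pt] (1.95,0) -- node[above]{$t_k$} node[below]{$1$} (.65,0);
\node[left] at (-1.95,0) {$x_k$};
\node[right] at (1.95,0) {$y_k$};
\node at (1.7,.95) {$\gamma_k$};
\begin{scope}[xshift=4cm]
\foreach \i in {0,...,8} {\fill (.75*\i,0) circle (1.5pt);}
\foreach \i/\w in {1/0,2/1,3/1,4/1,5/1,6/1,7/1,8/0}
 {\draw[->,shorten >=2pt] (.75*\i-.75,0) -- node[above]{$e_{\i}$} node[below]{$\w$} (.75*\i,0);}
\node[left] at (0,0) {$h$};
\node[right] at (6,0) {$hh_1$};
\end{scope}
\end{tikzpicture}
\caption{Left: $\Theta_k$ for $k\not\equiv0,1\pmod 8$, in the case of a single
chord. Right: a path in $\Delta$. The numbers are the weights used in
Proposition~\ref{prop:main}.}
\label{fig:graph}
\end{figure}

The labelling of $\Gamma$ is reduced. This is clear for $\Delta$. In $\Theta_k$,
the automorphisms of $\gamma_k$ act freely on its vertices, so at most one chord
starts and at most one ends at any vertex; moreover, $u_k$ and $u_k^{-1}$ begin
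with different letters.

Every automorphism of $\Gamma_R$ extends to $\Gamma$, and $H$ acts on $\Delta$
by left multiplication. Consequently, two edges that lie in the same component
and carry the same new letter are related by an automorphism of $\Gamma$.

\begin{lem}\label{lem:pieces}
Twins in $\Gamma$ are either twins in $\Gamma_R$ or single edges carrying a new
letter. If this letter is $e_k$, then one twin lies in $\Delta$ and the other in
$\Theta_k$.
\end{lem}

\begin{proof}
Twins whose label is a word in $S^{\pm1}$ lie in $\Gamma_R$. They are twins
there because automorphisms of $\Gamma_R$ extend. Twins whose label involves a
new letter lie in different components, by the preceding paragraph. The letter
$e_k$ occurs only in $\Delta$ and $\Theta_k$, and these have no other letter in
common. The letter $t_k$ occurs only in $\Theta_k$ and $\Theta_{k+1}$, and all
other letters that these have in common are in $S$.

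No two edges with the same new letter are adjacent. So if the twins had length
greater than $1$, then their label or its inverse would contain $s^{-1}t_k$ for
some $k$ and some $s\in S^{\pm1}$. But the $t_k$-edges of $\Theta_k$ start at the
vertices $\sigma y_k$, and those of $\Theta_{k+1}$ start at the vertices
$\sigma x_{k+1}$. We would get $s\in\supp(y_k)\cap\supp(x_{k+1})$, contrary to
Lemma~\ref{lem:select}.
\end{proof}

\begin{prop}\label{prop:main}
Every path in $\Gamma$ whose label is trivial in $G(\Gamma)$ is closed.
\end{prop}

\begin{proof}
Give every piece weight $1$, with one exception: for $k\equiv0,1\pmod8$, an
$e_k$-edge has weight $2$ in $\Theta_k$ and weight $0$ in $\Delta$. Then (W1)
holds by Lemma~\ref{lem:pieces}. The exceptional values of $k$ are exactly those
for which $u_k$ has two letters rather than three, so the edges of any chord
have total weight $3$.

To check (W2), write a circuit as a concatenation of pieces, and regard it as a
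cyclic path. By Lemma~\ref{lem:pieces}, each edge with a new letter is one of
these pieces by itself, and the other pieces are pieces of $\Gamma_R$. A circuit
in $\Delta$ runs through a whole path with label $w_j$, which has weight
$8-2=6$. A circuit outside $\Delta$ runs through every chord that it enters, and
there are three cases.
\begin{itemize}
\item If it uses no chord, then its weight is at least $6$ by
Lemma~\ref{lem:six}.
\item If it makes exactly one passage through a chord, then the rest of it is a
reduced path in some $\gamma_k$ between $\sigma x_k$ and $\sigma y_k$. Since
$d_p(x_k,y_k)\geqslant3$, its weight is at least $3+3$.
\item If it makes two or more passages through chords, then these alone have
weight at least $6$.
\end{itemize}
Thus Lemma~\ref{lem:embed} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\Gamma$ contains $\Gamma_R$, the identity of $S$ induces a homomorphism
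$\pi\colon G\to G(\Gamma)$. Let $Q$ be its image. In $G(\Gamma)$ we have
$\ell(p_k)=u_k$, because $p_k$ has the same endpoints as a chord. Therefore
\[
\pi(g_j)=u_{8j-7}\cdots u_{8j}=w_j .
\]
For any group word $W$, the word $W(w_1,w_2,\ldots)$ labels a path in $\Delta$
from $1$ to $W(h_1,h_2,\ldots)$. By the definition of $G(\Gamma)$ and by
Proposition~\ref{prop:main}, this label is trivial in $G(\Gamma)$ if and only if
the path is closed, that is, if and only if $W(h_1,h_2,\ldots)=1$ in $H$. Hence
$h_j\mapsto\pi(g_j)$ defines an embedding $H\to Q$.
\end{proof}

\begin{remark}
The assumptions on the sizes of $S$ and $R$ were used only in
Lemma~\ref{lem:select}. To obtain a free subgroup of rank $2$ with the CEP, one
can run the construction with $j\leqslant2$ and $k\leqslant16$, and the
condition on supports is needed only for $k\neq8,16$. Our proof of
Lemma~\ref{lem:select} supplies such sixteen cycles for any finite
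$C(6)$-presentation whose number of cycles is large enough in terms of $|S|$.
The longer selection argument in \cite[Section~2]{Gru2} gives a bound that does
not depend on $S$, and our construction applies without change to the cycles
found there.
\end{remark}

\end{document}
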